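# The KPI equation on the half-plane: a short proof and a correction of the Mantzavinos–Fokas representation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q$ be a smooth solution of the KPI equation

$$q_t+6qq_x+q_{xxx}=3w_y,\qquad w=\int_{-\infty}^x q_y\,dx',\tag{1}$$

on $\Omega=\{x\in\mathbb R,\ y\ge0,\ 0\le t\le T\}$, where $0<T\le\infty$. Put $q_0=q|_{t=0}$, $g=q|_{y=0}$ and $h=q_y|_{y=0}$.

**Known results.** Inverse scattering for KPI on the whole plane is due to Manakov [M] and Fokas–Ablowitz [FA]. Zhou [Z] made it rigorous for small data.

On the half-plane, Mantzavinos and Fokas [MF, Proposition 4.4] represent $q$ as an integral of Lax eigenfunctions against spectral functions built from $q_0,g,h$. They take $T=\infty$ (their Remark 4.3) and follow the method of [F1, F2, MF2]. Their derivation is the only one I know. It takes for granted the existence, uniqueness and regularity of the eigenfunctions. It then rearranges four integral equations, case by case, using global relations.

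**What is new.**

1. *A short proof* (§3). To each solution of the Lax pair we attach one distribution, its corner data, which determines it. The jump of the eigenfunction is found by subtracting indicator functions, and its $\bar\partial$-derivative by differentiating one. No integral equation is rearranged, and no global relation has to be derived. One equation replaces the six jump equations of [MF].
2. *A correction.* The formula printed in [MF] omits a term in the fourth quadrant, and Appendix B shows that it is false without this term. I prove the formula with the term restored and with the spectral functions of [MF] unchanged. The term vanishes if $q_0=0$.
3. *The assumptions hold for small solutions* (Appendix A). For large solutions the theorem is conditional on them, as it is in [MF].

The proof of the theorem uses neither appendix and no result of [MF].

The $\bar\partial$ method for KP comes from [ABF], and integration from the corners of the domain is due to Fokas. Our use of corner values is a continuous analogue of Lenells's treatment of $3\times3$ Lax pairs [L].

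## 2. Corner data and the theorem

We make the decay assumption of [MF] explicit.

**(A1)** The functions $q,q_x,w$ are continuous in $(y,t)$ with values in $L^1(\mathbb R_x)$. They tend to $0$ in that space as $y\to\infty$, locally uniformly in $t$, and are integrable over $\{y=0\}$. Each $q(\cdot,\cdot,t)$ is integrable.

Write $k=a+ib$ and $\sigma=\operatorname{sgn}b$. A real $k$ is counted twice, with $\sigma=\pm1$, and superscripts $\pm$ distinguish the two copies. A **$k$-solution** is a bounded continuous function $v$ on $\Omega$ that satisfies, as a distribution, the Lax pair

$$\begin{aligned}L_0v&:=v_y+iv_{xx}-2kv_x=-iqv,\\ A_0v&:=v_t+4v_{xxx}+12ikv_{xx}-12k^2v_x=Fv,\end{aligned}\tag{2}$$

where $Fv=-6(ik+\partial_x)(qv)+3(q_x-iw)v$.

Let $\theta(k)=kx+k^2y+4k^3t$. For real $l$ put

$$E_{k,l}=e^{i\theta(k+l)-i\theta(k)},\qquad\text{so that}\quad |E_{k,l}|=e^{-2lb\,(y+6(l+2a)t)}.\tag{3}$$

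The Fourier coefficient $c(y,t)=\frac1{2\pi}\int E_{k,l}^{-1}v\,dx$ is a distribution in $l$. In terms of it, (2) reads

$$c_y=-\frac i{2\pi}\int E_{k,l}^{-1}qv\,dx,\qquad c_t=\frac1{2\pi}\int E_{k,l}^{-1}Hv\,dx,\tag{4}$$

where $H=3[q_x-2i(k+l)q-iw]$. The right sides are continuous in $(l,y,t)$. So the values of $c$ at the three corners differ by ordinary functions of $l$:

$$r[v]=c(0,0)-c(\infty,0)=\frac i{2\pi}\iint_{t=0}E_{k,l}^{-1}qv\,dx\,dy,$$

$$p[v]=c(0,T)-c(0,0)=\frac1{2\pi}\iint_{y=0}E_{k,l}^{-1}Hv\,dx\,dt.$$

These integrals converge for $lb\le0$ and for $lb(l+2a)\le0$, respectively.

**Shift rule.** For real $s$, multiplication by $E_{k,s}$ takes solutions of (2) at $k+s$ to solutions at $k$. It translates $c,r,p$ by $s$, because $E_{k,l}=E_{k,s}E_{k+s,l-s}$.

Split the $l$-axis into

$$I_Y=\{\sigma l<0\},\qquad I_T=\{\sigma l>0,\ l<-2a\},\qquad I_0=\{\sigma l>0,\ l>-2a\}.$$

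The **corner data** of $v$ are

$$B_kv=c(0,0)-1_{I_Y}\,r[v]+1_{I_T}\,p[v].\tag{5}$$

Thus $B_kv$ equals $c(\infty,0)$ on $I_Y$, $c(0,T)$ on $I_T$, and $c(0,0)$ on $I_0$.

By (A1), $c(\infty,t)=c(\infty,0)$ on $I_Y$. Integrating (4) from the three corners therefore shows that $B_kv=\delta_0$ is equivalent to $v=1+G_kv$, where

$$G_kv=\int_{I_Y}\!E_{k,l}\int_\infty^y\! c_y(y',t)\,dy'\,dl+\sum_{j\in\{0,T\}}\int_{I_j}\!E_{k,l}\Big(\int_j^t\! c_t(0,t')\,dt'+\int_0^y\! c_y(y',t)\,dy'\Big)dl.\tag{6}$$

Here $c_y,c_t$ stand for the right sides of (4), and the $l$-integrals are inverse Fourier transforms. Likewise $B_kv=0$ is equivalent to $v=G_kv$.

The equation $v=1+G_kv$ is the one that defines the eigenfunction in [MF, (2.2)]. The next two assumptions are used throughout [MF, §4], in the appeals to uniqueness and to Pompeiu's formula.

**(A2)** For each $k$ there is exactly one $k$-solution $\mu(k)$ with $B_k\mu=\delta_0$. In particular, $B_k$ is injective.

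**(A3)** The function $\mu$ is bounded, and is jointly continuous for $k$ in each closed quadrant. It tends to $1$ as $k\to\infty$, locally uniformly on $\Omega$. In each open quadrant, the weak derivative $\bar\partial\mu=\partial\mu/\partial\bar k$ is jointly continuous, and bounded for bounded $k$.

### The spectral functions

For $ab<0$ put
$$f(k)=p[\mu(k)](-2a).$$

For real $k,s$, let $\breve\mu_{k,s}$ be a $(k+s)$-solution normalised like $\mu$, but with $I_Y=\{l<0\}$ and $I_T=\{0<l<-s\}$. These are the auxiliary eigenfunctions of [MF]. By the shift rule, $M_{k,s}=E_{k,s}\breve\mu_{k,s}$ is a $k$-solution with

$$c(0,0)-1_{l<s}\,r+1_{s<l<0}\,p=\delta_s.\tag{7}$$

Define
$$K(l,s)=(1_{l<s}-1_{l<0})\,r[M_{k,s}](l)+(1_{0<l<-2k}-1_{s<l<0})\,p[M_{k,s}](l),$$
and let $\chi$ solve

$$\chi(k,l)+\int_{\mathbb R}K(l,s)\chi(k,s)\,ds=-\operatorname{sgn}(l)\big(r[\mu^-(k)]+1_{l<-2k}\,p[\mu^-(k)]\big)(l).\tag{8}$$

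The last assumption is the proviso of [MF, Propositions 4.2 and 4.3] that these objects exist.

**(A4)** For each real $k$, the $M_{k,s}$ exist and are bounded and measurable in $s$, and (8) has a solution $\chi(k,\cdot)\in L^1$.

One more function is needed for the missing term. By (5), $\mu(k)$ has $c(0,0)=\delta_0+\gamma(k,\cdot)$, where
$$\gamma(k,\cdot)=1_{I_Y}r[\mu(k)]-1_{I_T}p[\mu(k)].$$
For $a>0>b$ and $-2a<l<0$, consider

$$\beta(k,l)+\int_{-2a}^0\gamma(k+s,l-s)\beta(k,s)\,ds=-\gamma(-\bar k,l+2a).\tag{9}$$

The right side equals $-r[\mu(-\bar k)](l+2a)$, so it vanishes if $q_0=0$.

**Theorem.** *Assume (A1)–(A4) and let $T=\infty$. Then (9) has a unique solution in $L^2(-2a,0)$. For $ab<0$ put*

$$N(k)=E_{k,-2a}\,\mu(-\bar k)+1_{b<0}\int_{-2a}^0\beta(k,s)E_{k,s}\,\mu(k+s)\,ds,$$

*and for a function $\Phi(k)$ put*

$$S_R[\Phi]=\iint_{ab<0,\ |k|<R}\Phi fN\,da\,db+\frac i2\int_{-R}^R\Phi(k)\int_{\mathbb R}\chi(k,s)M_{k,s}\,ds\,dk.$$

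*Then, for $\kappa\notin\mathbb R$,*

$$\mu(\kappa)=1-\frac1\pi\lim_{R\to\infty}S_R\Big[\frac1{k-\kappa}\Big],\qquad \frac{i\pi}2\,q=\lim_{R\to\infty}\partial_xS_R[1].\tag{10}$$

*The functions $f,\chi,\beta$ are computed from $q_0,g,h$ and the traces of the eigenfunctions on $\{t=0\}\cup\{y=0\}$. These traces satisfy closed linear integral equations whose coefficients involve only $q_0,g,h$.*

*For $T<\infty$, (10) holds with $fN$ replaced by the unique $k$-solution whose corner data are $f(k)\delta_{-2a}$.*

The first limit in (10) is pointwise. The second holds in distributions. It also holds pointwise wherever $\mu_y+i\mu_{xx}\to0$ as $k\to\infty$, which [MF] assume in their last step.

## 3. Proof

By (A2), two $k$-solutions with the same corner data are equal. We apply this to the jump of $\mu$ and to $\bar\partial\mu$.

**Step 1: the jump.** Let $k$ be real. Since $B_k^+\mu^+=\delta_0=B_k^-\mu^-$, formula (5) gives

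$$B_k^+(\mu^+-\mu^-)=(B_k^--B_k^+)\mu^-=-\operatorname{sgn}(l)\big(r[\mu^-]+1_{l<-2k}\,p[\mu^-]\big).$$

This is the right side of (8). Subtracting (7) from (5) gives $B_k^+M_{k,s}=\delta_s+K(\cdot,s)$. By Fubini's theorem, the corner data of $\int\chi M_{k,s}\,ds$ are the left side of (8). Hence

$$\mu^+(k)-\mu^-(k)=\int_{\mathbb R}\chi(k,s)M_{k,s}\,ds.$$

There is no jump across the imaginary axis, since both adjacent quadrants impose the same condition $B_k\mu=\delta_0$ there.

**Step 2: the $\bar\partial$-derivative.** The coefficients of (2) are polynomials in $k$, so $\bar\partial\mu$ is a $k$-solution.

Pair the identity $B_k\mu=\delta_0$ with a test function $\phi(l)$, and integrate in $l$ first. The three terms of (5) become integrals of $\mu$ against integrable weights. The first two weights are holomorphic in $k$. The third is
$$\frac1{2\pi}\int_{I_T}\phi\,E_{k,l}^{-1}H\,dl .$$
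It depends on $\bar k$ only through the upper endpoint $-2a=-k-\bar k$ of $I_T$, which occurs exactly when $ab<0$. Its $\bar\partial$-derivative is therefore $-\frac1{2\pi}1_{ab<0}\,(\phi E_{k,l}^{-1}H)|_{l=-2a}$.

In all these weights $|E_{k,l}^{-1}|\le1$. So (A1) and (A3) allow us to apply $\bar\partial$ under the integrals, and the resulting terms are continuous in $k$. We obtain

$$B_k(\bar\partial\mu)=1_{ab<0}\,f(k)\,\delta_{-2a}.\tag{11}$$

In particular $\bar\partial\mu=0$ for $ab>0$. For $T<\infty$ this is all we need.

**Step 3: for $T=\infty$, $B_kN=\delta_{-2a}$.** Let $b\ne0$. By (3), $E_{k,l}^{-1}$ and its $l$-derivatives decay exponentially as $y\to\infty$ on compact subsets of $I_Y$. They do so as $t\to\infty$ on compact subsets of $\{lb(l+2a)<0\}$, which contains $I_T$. Since a $k$-solution is bounded, its corner data vanish automatically on $I_Y\cup I_T$.

For $s\in\overline{I_0}$ we have $|E_{k,s}|\le1$, so $E_{k,s}\mu(k+s)$ is a $k$-solution. The shift rule now gives

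$$B_k\big(E_{k,s}\mu(k+s)\big)=\delta_s+1_{I_0}(l)\,\gamma(k+s,l-s).\tag{12}$$

Note that $k-2a=-\bar k$.

- If $a<0<b$, then $I_0=(-2a,\infty)$ and $\gamma(-\bar k,\cdot)$ vanishes on $(0,\infty)$. So (12) with $s=-2a$ says that $B_kN=\delta_{-2a}$.
- If $a>0>b$, then $I_0=(-2a,0)$. By (12), the identity $B_kN=\delta_{-2a}$ is exactly equation (9).

In both cases (11) gives $\bar\partial\mu=fN$.

It remains to solve (9). Its kernel is bounded, so by the Fredholm alternative it suffices to show that a solution $\beta$ of the homogeneous equation vanishes. For such $\beta$, (12) and (A2) give
$$\int_{-2a}^0\beta(s)E_{k,s}\mu(k+s)\,ds=0.$$
Write $\frac1{2\pi}\int e^{-ilx}\mu(k)|_{t=0}\,dx=\delta_0+\gamma_y(k,l)$. Then $u(s)=\beta(s)e^{is(s+2k)y}$ satisfies
$$u(l)+\int_{-2a}^0\gamma_y(k+s,l-s)u(s)\,ds=0.$$
By (6), for $|l|\le2a$,
$$|\gamma_y(k+s,l)|\le Ce^{-2|lb|y}+C\int_0^\infty e^{-2|lb||y-y'|}\,\|q_0(\cdot,y')\|_{L^1}\,dy'.$$
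This is bounded, and tends to $0$ as $y\to\infty$ when $l\ne0$. For large $y$ the kernel therefore has Hilbert–Schmidt norm less than $1$. Hence $u=0$ and $\beta=0$.

**Step 4: reconstruction.** Apply the Cauchy–Pompeiu formula and Stokes's theorem to the two halves of the disc $|k|<R$. Steps 1–3 give

$$\mu(\kappa)=\frac1{2\pi i}\oint_{|k|=R}\frac{\mu\,dk}{k-\kappa}-\frac1\pi S_R\Big[\frac1{k-\kappa}\Big],\qquad S_R[1]=\frac1{2i}\oint_{|k|=R}\mu\,dk.$$

Since $\mu\to1$, the first formula in (10) follows. Let $m_R$ be the mean of $\mu$ over $|k|=R$. The first Lax equation says that $2k\mu_x=(\partial_y+i\partial_x^2+iq)\mu$. Hence

$$\partial_xS_R[1]=\frac\pi2(\partial_y+i\partial_x^2+iq)\,m_R\longrightarrow\frac{i\pi}2\,q.$$

**Step 5: dependence on the data.** The integrals $r$ and $p$ involve only $q_0,g,h$ and the traces. If $(y,t)$ lies on one of the two axes, integrate (4) to it from the relevant corner along the axes. This gives closed linear equations for the traces, with coefficients $q_0$, $g$, $g_x$ and $\int_{-\infty}^xh$.

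When $T=\infty$ and $lb(l+2a)<0$, we may reach $(0,t)$ from $(0,\infty)$, where $c=0$ by Step 3. With this choice every exponential in the equations has modulus at most $1$. ∎

## 4. Comparison with the printed formula

In the notation of [MF], $\mu$ is $\mu_2^+,\mu_1^+,\mu_1^-,\mu_2^-$ in quadrants I–IV. Our $f$ is their $f_1^+$ or $f_2^-$, and $E_{k,-2a}$ is their $e_1$. Step 5 gives the equations by which they define the traces in their §4.1.

Put $s=-2k-\lambda$. Then $M_{k,s}$ is their $e_2\breve\mu_2^+$ for $s>0$ and their $e_2\breve\mu_1^+$ for $s<0$. Extend their $\chi_j,\psi_j$ by zero. For $k<0$, their three equations for the $\chi_j$ add up to (8) with $\chi=\chi_1+\chi_2+\chi_3$. For $k>0$ the same holds with $\chi=\psi_1+\psi_2+\psi_3$.

Their substitution $\nu_R=-s/2$, $\nu_I=i\lambda/2$ turns $\frac i2\,ds\,dk$ into $d\nu_R\,d\nu_I$. So the second term of $\partial_xS_R[1]$ gives the first six integrals of their Proposition 4.4. The first term gives their last two integrals, together with the $\beta$-term.

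This comparison corrects the following misprints.

- The second $l$-integral in their (2.2c) should end at $-2k_R$, as in its derivation.
- The function $\psi_3$ should multiply $\breve\mu_1^+$, as in the proof of their Proposition 4.3.
- Some domains of integration, and the eigenfunction next to $\chi_1$, are miscopied in passing from their jump formulas to the final formula.

The absence of the $\beta$-term is a real error. Their fourth-quadrant $\bar\partial$-formula is asserted by analogy with the second quadrant, and Step 3 shows where the analogy fails.

**Remark.** Step 1 also works with $E_{k,s}\mu^+(k+s)$ in place of $M_{k,s}$, if $1_{s<l<0}$ is replaced by $1_{s<l<-2k-s}$ in (7) and in $K$. With an integrable solution of this version of (8), the first formula in (10) is a closed equation for $\mu$ alone.

## Appendix A. The assumptions hold for small solutions

Put $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|v\|_j=\sup_{y,t}\|v\|_{H^j_x}$ and $\|v\|_j'=\|\langle x\rangle^{-1}v\|_j$.

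**Proposition A.** *Let $q$ solve (1) with $|\partial^\alpha q|+|\partial^\alpha w|\le\varepsilon(1+|x|+y+t)^{-10}$ on $\Omega$ for $|\alpha|\le10$. If $\varepsilon$ is small enough, then (A1)–(A4) hold, the equations of Step 5 have unique bounded solutions when $T=\infty$, and*

$$\|\mu(k)-1\|_1\le C\varepsilon/\langle k\rangle.\tag{13}$$

*Proof.* (A1) is clear.

*The basic estimate.* We claim that, uniformly in $k$,

$$\|G_kv\|_j\le C\varepsilon\|v\|_j',\qquad 0\le j\le3.\tag{14}$$

By Leibniz's rule it suffices to take $j=0$. The exponentials in (6) have modulus at most $1$. So Plancherel's theorem and Minkowski's inequality bound every term except the one containing $(k+l)g$.

For that term we use a complex version of the dual smoothing estimate of [KPV]. Put $\omega=-4i((k+l)^3-k^3)$. Then

$$\int_{\pm\operatorname{Re}\omega\ge0}|k+l|^2\Big|\int_0^\infty e^{\mp\omega t}u(t)\,dt\Big|^2dl\le C\|u\|_{L^2}^2.\tag{15}$$

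For real $k$ this is Plancherel's theorem, since $|d\omega|=12|k+l|^2dl$. Otherwise we use Carleson's embedding theorem [G, Ch. II]: the Laplace transform maps $L^2(0,\infty)$ into $L^2(m)$, with norm at most $C\sqrt A$, if $m$ is a measure on the right half-plane that gives each axis-parallel square of side $d$ mass at most $Ad$. Arc length on the curve $l\mapsto\pm\omega$ has this property with $A=6$, because $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ are polynomials of degree at most $3$.

By (15) and Minkowski's inequality in $x$, the remaining term has norm at most
$$C\int\|gv(x,0,\cdot)\|_{L^2_t}\,dx\le C\|\langle x\rangle gv|_{y=0}\|_{L^2_{x,t}}\le C\varepsilon\|v\|_0'.$$
This proves (14).

*Existence and uniqueness.* By (14), the series $\mu=\sum_nG_k^n1$ converges, $\|\mu-1\|_3\le C\varepsilon$, and $v=G_kv$ has no nonzero bounded solution. The same estimates apply to the equations of Step 5.

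Suppose the products $qv,gv,\dots$ in (6) are replaced by smooth compactly supported functions. The result is continuous in $(k,y,t)$ with values in $H^j$, for $k$ in a closed half-plane, by dominated convergence. By density and the uniform bounds, $G_k$ preserves such continuity. Hence $\mu$ is jointly continuous.

*The Lax pair.* The first equation holds by construction. Write $\mu=1+\Gamma(-iq\mu)+\Lambda$, where the operator $\Gamma$ collects the $y'$-integrals in (6) and $\Lambda$ is the sum of the $t'$-terms. For fixed $k$, $\Lambda$ is bounded in $H^3_x$, so differentiating its definition shows that it is Lipschitz in $t$ with values in $L^\infty_yL^2_x$. Inverting $I+i\Gamma q$ shows the same for $\mu-1$. Thus $d=(A_0-F)\mu$ lies in $L^\infty_{y,t}L^2_x$.

Equation (1) says that $L_0+iq$ commutes with $A_0-F$. Hence $L_0d=-iqd$, and
$$A_0(-iq\mu)=L_0A_0\mu=-iqd+L_0F\mu.$$
Now $A_0$ commutes with $\Gamma$, and integration by parts in $y'$ gives $\Gamma L_0F\mu=F\mu-A_0\Lambda$. Applying $A_0$ to the equation for $\mu$ therefore gives $d=\Gamma(-iqd)$. Since $\Gamma q$ is a contraction, $d=0$. This proves (A2).

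*Regularity in $k$.* Differentiating the endpoint as in Step 2 gives
$$\bar\partial(G_kv)=G_k\bar\partial v+1_{ab<0}\,p[v](-2a)\,E_{k,-2a}.$$
By induction and (14), $\bar\partial G_k^n1$ is continuous in each open quadrant. For bounded $k$ it is $O(n(C\varepsilon)^n)$, both in $\|\cdot\|_1'$ and uniformly. So the differentiated series converges.

*Decay in $k$.* Integrate $w_x=q_y$ and (1) in $x$, and use the decay in $y$. This gives $\int q\,dx=\int w\,dx=0$. So the Fourier transforms of $q$, $w$ and their first derivatives are $O(\varepsilon|l|\langle l\rangle^{-5}(1+y+t)^{-2})$.

It follows that the Fourier transform of each term of $G_k1$, and also $p[1]$, is $O(\varepsilon\langle l\rangle^{-2}\langle k\rangle^{-1})$. This is immediate if $|k|\le1$ or $|l|\ge|k|/2$. Otherwise integrate by parts once, using $|l(l+2k)|\ge|lk|$ and $|\omega|\ge|lk^2|$. With (14), this proves (13) and (A3).

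*Assumption (A4).* The same construction gives $\breve\mu_{k,s}$, continuous in $s$, with $\|\breve\mu_{k,s}-1\|_1\le C\varepsilon$. For a real spectral parameter, the proof of (14) gives
$$\|\langle l\rangle r[v]\|_{L^2}+\|\langle l\rangle p[v]\|_{L^2}\le C\varepsilon\|v\|_1'.$$
So the right side of (8) is integrable. By the shift rule, $\sup_s\int|K(l,s)|\,dl\le C\varepsilon$. A Neumann series solves (8) in $L^1$. ∎

## Appendix B. The extra term is necessary

**Proposition B.** *For $T=\infty$ there are real solutions, satisfying the hypothesis of Proposition A, for which the formula for $q$ in (10) fails if the $\beta$-term is dropped.*

*Proof.* Choose smooth $\alpha_1,\alpha_2\ge0$, positive exactly on $(1,2)$ and $(3,4)$ respectively. Put $\varphi_j=\int\alpha_j(n)e^{i\theta(n)}dn$ and

$$\tau=\Big|1+\varepsilon\int_x^\infty\varphi_1\bar\varphi_2\Big|^2+\varepsilon^2\int_{-\infty}^x|\varphi_1|^2\int_x^\infty|\varphi_2|^2,\qquad q=2(\log\tau)_{xx}.$$

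We use the Gram determinant formula [N]. If the $\varphi_j$ decay rapidly in $x$ and solve $\varphi_y+i\varphi_{xx}=\varphi_t+4\varphi_{xxx}=0$, then $2\partial_x^2\log\det(P_{ij}+\int_x^\infty\varphi_i\bar\varphi_j)$ solves KPI for every constant matrix $P$ for which the determinant does not vanish. Our $\tau$ is $-\varepsilon^2$ times this determinant, with $P_{11}=-\|\varphi_1\|_{L^2_x}^2$, $P_{12}=P_{21}=1/\varepsilon$ and $P_{22}=0$.

By non-stationary phase, $\varphi_1$ decreases rapidly in the part of $\Omega$ where $x\le-5y-75t$, and $\varphi_2$ decreases rapidly in the rest. Also $\int_{\mathbb R}\varphi_1\bar\varphi_2\,dx=0$. So $\tau-1$ is a Schwartz function on $\Omega$ of size $O(\varepsilon)$, and Proposition A applies for small $\varepsilon$.

*First-order terms.* Let
$$W(l,n)=\alpha_1(n+l)\alpha_2(n)+\alpha_2(n+l)\alpha_1(n),\qquad Z(l,k)=\int\frac{W(l,n)}{n-k}\,dn.$$
Then $q=-2i\varepsilon\iint lW(l,n)E_{n,l}\,dl\,dn+O(\varepsilon^2)$. For fixed nonreal $k$, integrating the exponentials gives $r[\mu]=i\varepsilon Z+O(\varepsilon^2)$ and $p[\mu]=-i\varepsilon Z+O(\varepsilon^2)$. For $a>0>b$ it follows that
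$$f=-i\varepsilon Z(-2a,k)+O(\varepsilon^2),\qquad \beta=-i\varepsilon Z(s+2a,-\bar k)+O(\varepsilon^2).$$

*Domination.* The term in question is $\partial_xD_\varepsilon$, where
$$D_\varepsilon=\iint_{a>0>b}f(k)\int_{-2a}^0\beta(k,s)E_{k,s}\mu(k+s)\,ds\,da\,db.$$
Write $f=p[1]+p[\mu-1]$ at $l=-2a$. The second summand is at most $C\varepsilon\langle a\rangle^{-1}\langle k\rangle\|\mu-1\|_1$. So the bound on $p[1]$ and (13) give $|f|\le C\varepsilon/\langle a\rangle$.

By (13), $\|\gamma(k,\cdot)\|_{L^1\cap L^2}\le C\varepsilon/\langle k\rangle$. Equation (9) then gives the same bound for $\beta(k,\cdot)$. Since $|E_{k,s}|\le e^{-2|sb|y}$, the Cauchy–Schwarz inequality bounds the $(a,b)$-integrand by
$$C\varepsilon^2\langle a\rangle^{-1}\langle k\rangle^{-1}|by|^{-1/2}.$$
This is integrable. Hence, for $y>0$ and $\varepsilon\to0$,

$$\varepsilon^{-2}D_\varepsilon\to D:=-\iint_{a>0>b}\int_{-2a}^0Z(-2a,k)\,Z(s+2a,-\bar k)\,E_{k,s}\,ds\,da\,db.$$

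*The limit depends on $x$.* The integrand of $D$ vanishes unless $1<2a<3$. The product of the two $Z$'s is a superposition, with nonnegative weights that are not all zero, of

$$\frac1{(n-a+i|b|)(n'+a+i|b|)},\qquad n\in(3,4),\quad n'\in(1,2).$$

Each of these is $O(\langle b\rangle^{-2})$ and has negative imaginary part. So $D$ is continuous on $\Omega$ and $\operatorname{Im}D(0,0,0)>0$. By the Riemann–Lebesgue lemma, $D\to0$ as $|x|\to\infty$. Thus $D$ depends on $x$ for small $y,t>0$, and $\partial_xD_\varepsilon\ne0$ for all small $\varepsilon>0$. Since (10) holds with this term, it fails without it. ∎
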